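\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\pf}{{\bf Proof: }}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\E}{\mathcal E}
\newcommand{\Orb}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\bf Monomial desingularizations for arbitrary quivers}
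\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reineke desingularized the orbit closures of Dynkin quivers by varieties of flags attached to monomials. We remove the Dynkin hypothesis. For every finite quiver and in every characteristic, the image of any monomial map is desingularized by a monomial map with the same sequence of vertices. We also determine exactly which orbit closures have such a desingularization, and construct it by linear algebra from the conormal space of the orbit. For complex representations of quivers without loops, these are the orbits of the representations all of whose direct powers give elements of Lusztig's canonical basis.
\end{abstract}

\parindent0pt
\parskip1ex

\section{Introduction}

A monomial $(\bi,\ba)$ in the vertices of a quiver $Q$ determines a smooth variety of representations equipped with a flag of subrepresentations. Forgetting the flag gives a projective morphism $\pi_{\bi,\ba}$ onto a closed subvariety $\E_{\bi,\ba}$ of the space of representations. These morphisms underlie G. Lusztig's construction of canonical bases (\cite{Lu1}). For $Q$ without oriented cycles, their images are the elements of M. Reineke's composition monoid (\cite{Re2}). For a Dynkin quiver, Reineke proved that every orbit closure is desingularized by some $\pi_{\bi,\ba}$ (\cite{Re1}, Theorem 2.2). His proof rests on the directedness of the category of representations.

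Beyond Dynkin type, the same is known for the aperiodic nilpotent orbits of cyclic quivers (the distinguished words of \cite{DDX}; see also \cite{He}, Theorem 3.4), and related monomials for tame quivers are constructed in \cite{LXZ}. For arbitrary quivers, A. L\H{o}rincz and J. Weyman realize the orbit closures of certain sums of two rigid representations as images of such maps (\cite{LW}). Desingularizations of another kind exist for representation-finite algebras (\cite{Zw}, \cite{CBS}). These results use rigid summands, finiteness, or a classification of the indecomposables.

For a wild quiver, orbit closures and images of monomial maps are two different classes of varieties. So Reineke's theorem can be generalized in two ways, and we carry out both, for all finite quivers and in all characteristics. Section 2 contains the linear algebra common to the two.

In section 3 we treat orbit closures. From a representation $M$ and a sequence of vertices $\bi$, we build a descending chain of subrepresentations by applying all conormal vectors of the orbit repeatedly. The orbit closure has a desingularization $\pi_{\bi,\ba}$ if and only if this chain reaches zero, and the chain then gives the exponents $\ba$ (Theorem \ref{orbit}). For quivers without oriented cycles, a suitable $\bi$ exists if and only if all long composites of maps $\tau^-M\to M$ vanish.

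In section 4 we prove that {\em every variety $\E_{\bi,\ba}$ is desingularized by $\pi_{\bi,\mathbf b}$, where $\mathbf b$ is the lexicographically largest sequence of exponents with the same image} (Theorem \ref{main}). These varieties need not have a dense orbit, and the general fibre of $\pi_{\bi,\ba}$ can be disconnected or a curve of positive genus. The proof compares two flags in one representation by means of the analogue of the Steinberg variety.

In section 5 we relate both results to canonical bases, and state a question which we could not settle.

\section{Flags and conormal vectors}

Let $Q$ be a finite quiver with set of vertices $I$; loops and oriented cycles are allowed. Its Euler form is $\langle d,e\rangle=\sum_id_ie_i-\sum_{\alpha:i\to j}d_ie_j$. We work over an algebraically closed field $k$ of arbitrary characteristic. For finite dimensional $I$-graded vector spaces $V,W$, put
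$$\g(V,W)=\bigoplus_{i\in I}\Hom_k(V_i,W_i),\qquad R(V,W)=\bigoplus_{\alpha:i\to j}\Hom_k(V_i,W_j).$$
We identify $R(V,W)^*$ with $\bigoplus_{\alpha:i\to j}\Hom_k(W_j,V_i)$ by the pairing $(\xi,z)=\sum_\alpha\operatorname{tr}(\xi_\alpha z_\alpha)$. Compositions, and inclusions such as $zA\subset B$, are meant componentwise. Thus $(\xi,zh)=(h\xi,z)$ and $(\xi,hz)=(\xi h,z)$ for graded maps $h$. If $V$ has dimension vector $d$, the space of representations is $R_d=R(V,V)$. The group $G_d=\prod_i{\rm GL}(V_i)$, with Lie algebra $\g=\g(V,V)$, acts on it by conjugation.

\begin{definition}
A pattern is a sequence $(J_1,\ldots,J_\nu)$ of subsets of $I$. A flag of this pattern in $V$ is a chain $F$ of graded subspaces
$$V=F^0\supset F^1\supset\ldots\supset F^\nu=0$$
such that $F^{r-1}_j=F^r_j$ for $j\notin J_r$. Its type is the sequence $\bd=(d^0,\ldots,d^\nu)$ of the dimension vectors of the $F^r$.
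\end{definition}

If $J_r=\{i_r\}$ for all $r$, a type is the same as a monomial $(\bi,\ba)$ in the sense of \cite{Re1}, via $d^{r-1}-d^r=a_ri_r$ with $a_r\geq0$. If $J_r=I$ for all $r$, we get all chains of length $\nu$.

From now on a pattern is fixed, and all flags and types belong to it. Flags are ordered by termwise inclusion, and types are ordered componentwise. The termwise intersection of two flags is a flag.

For flags $F$ in $V$ and $H$ in $W$, let $\p(F,H)\subset\g(V,W)$ and $Y(F,H)\subset R(V,W)$ consist of the elements sending each $F^r$ into $H^r$. A look at block matrices shows that
\begin{equation}\label{perp}
Y(F,H)^\perp=\{\xi\,:\,\xi H^{r-1}\subset F^r\mbox{ for }r=1,\ldots,\nu\}.
\end{equation}
We write $\p(F)=\p(F,F)$ and $Y(F)=Y(F,F)$. The stabilizer $P(F)\subset G_d$ of $F$ is the group of units of $\p(F)$. If $x\in Y(F)$, we say that $F$ is $x$-stable and that $\bx=(x,F)$ is a filtered representation.

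Let $\bx=(x,F)$ and $\by=(y,H)$ be filtered representations of types $\bd$ and $\be$. The map
$$\partial:\g(V,W)\to R(V,W),\qquad\partial h=hx-yh,$$
has kernel $\Hom(x,y)$ and cokernel $\Ext^1(x,y)$. It induces a map
$$\g(V,W)/\p(F,H)\longrightarrow R(V,W)/Y(F,H),$$
whose kernel and cokernel we denote by $T(\bx,\by)$ and $C(\bx,\by)$. Put
$$N(\bx,\by)=C(\bx,\by)^*=(\im\partial)^\perp\cap Y(F,H)^\perp,\qquad n(\bx,\by)=\dim N(\bx,\by).$$
The function $n$ is additive on direct sums and upper semicontinuous on $Y(F)\times Y(H)$. Counting blocks gives
\begin{equation}\label{euler}
\dim T(\bx,\by)-n(\bx,\by)=\chi(\bd,\be):=\sum_{r=1}^\nu\langle d^r,e^{r-1}-e^r\rangle.
\end{equation}

The filtered representations of type $\bd$ on $V$ form the smooth irreducible variety $X_\bd=G_d\times^{P(F)}Y(F)$, of dimension $\dim R_d+\chi(\bd,\bd)$. The projection $\pi_\bd:X_\bd\to R_d$ is projective, and we denote its image by $\E_\bd$. We call $\pi_\bd$ a desingularization if $X_\bd\to\E_\bd$ is birational. The differential of $\pi_\bd$ at $\bx$ is induced by the map $(h,z)\mapsto\partial h+z$ on $\g\oplus Y(F)$. Hence
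\begin{equation}\label{diff}
\ker d_\bx\pi_\bd\simeq T(\bx,\bx),\qquad(\im d_\bx\pi_\bd)^\perp=N(\bx,\bx).
\end{equation}
For these tangent space computations in homological terms, see \cite{Wo} and \cite{Fe}.

We need two ways of making a flag smaller.

\begin{lemma}\label{shrink}
Let $(x,F)$ and $(y,H)$ be filtered representations.
\begin{enumerate}
\item Suppose $h\in\g(V,W)$ satisfies $\partial h\in Y(F,H)$. Then $F_h^r=F^r\cap h^{-1}(H^r)$ defines an $x$-stable flag $F_h\subset F$. It equals $F$ if and only if $h\in\p(F,H)$.
\item Suppose $F'$ is an $x$-stable flag with $F'^{\,r-1}=F^{r-1}$ for some $r$. Put $K^s=F^s$ for $s<r$ and $K^s=F^s\cap F'^{\,r}$ for $s\geq r$. Then $K\subset F$ is an $x$-stable flag. Every $\xi\in Y(F,H)^\perp$ with $\xi H^{r-1}\subset F'^{\,r}$ belongs to $Y(K,H)^\perp$.
\end{enumerate}
\end{lemma}

\pf The chain $F_h$ has the fixed pattern because $F$ and $H$ have it. For $v\in F_h^r$ we have $hxv=yhv+(\partial h)v\in H^r$, so $F_h$ is $x$-stable. This gives the first part.

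In the second part, the pattern only needs checking at step $r$. For $j\notin J_r$, both $F^r_j$ and $F'^{\,r}_j$ equal $F_j^{r-1}$, so $K^r_j=K^{r-1}_j$. The last assertion follows from (\ref{perp}), since $H^{s-1}\subset H^{r-1}$ for $s\geq r$. \eop

\section{Desingularization of orbit closures}

Let $M$ be a representation, given by $x\in R_d$, and let $\Orb_M$ be its orbit. The stabilizer of $x$ is open in $\End(M)=\ker\partial$, so the tangent space of $\Orb_M$ at $x$ is $\im\partial$. The conormal space is therefore
$$N_M=(\im\partial)^\perp=\Ext^1(M,M)^*.$$

\begin{definition}
Put $F_M^0=M$. For $r=1,\ldots,\nu$, let $F_M^r$ be the subrepresentation of $M$ generated by the spaces $\xi F_M^{r-1}$ for all $\xi\in N_M$, together with the components of $F_M^{r-1}$ at the vertices $j\notin J_r$.
\end{definition}

By induction, each $F^r_M$ is contained in $F^{r-1}_M$ and is stable under $N_M$. The main result of this section is the following.

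\begin{theorem}\label{orbit}
For any finite quiver, any pattern and any representation $M$, the following are equivalent:
\begin{enumerate}
\item $\overline{\Orb_M}=\E_\bd$ for some type $\bd$,
\item $F_M^\nu=0$,
\item some $\pi_\bd$ is a desingularization of $\overline{\Orb_M}$ and an isomorphism over $\Orb_M$.
\end{enumerate}
In this case, the type of the flag $F_M$ satisfies condition 3. Moreover, there is an additive function $L\mapsto\bd(L)$ on the direct sums of direct summands of $M$ such that $\bd(L)$ satisfies condition 3 for $L$.
\end{theorem}

Call a flag $F$ {\em adapted} to $M$ if $x\in Y(F)\subset\im\partial$. By (\ref{perp}), this means that $F$ is $x$-stable and that $\xi F^{r-1}\subset F^r$ for all $\xi\in N_M$ and all $r$. By induction, an adapted flag satisfies $F^r\supset F_M^r$ for all $r$. So adapted flags exist if and only if $F_M^\nu=0$, and then $F_M$ is the smallest one. The main point of the proof is that this flag has no infinitesimal deformations in $M$.

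\begin{proposition}\label{rigid}
If $F$ is the smallest flag adapted to $M$ and $\bx=(x,F)$, then $T(\bx,\bx)=0$.
\end{proposition}

\pf Write $Y=Y(F)$, $\p=\p(F)$ and $\mathfrak t=\partial^{-1}(Y)$. We have to show that $\mathfrak t=\p$. Since $F$ is adapted, $\partial\mathfrak t=Y$ and $N_M\subset Y^\perp$. The Leibniz rule $\partial(gh)=(\partial g)h+g\,\partial h$ gives
\begin{equation}\label{leib}
(\xi,(\partial g)h)=-(\xi,g\,\partial h)\qquad\mbox{for all }\xi\in N_M\mbox{ and }g,h\in\g.
\end{equation}
We first prove:
\begin{center}
$(*)$\quad If $g\in\mathfrak t$ and $(\xi,zg)=0$ for all $\xi\in N_M$ and $z\in Y$, then $g\in\p$.
\end{center}
Indeed, the hypothesis says that $g\xi\in Y^\perp$, so $\xi F^{r-1}\subset F_g^r$ for all $\xi$ and $r$. Thus the flag $F_g\subset F$ of Lemma \ref{shrink} is adapted. By minimality $F_g=F$, which means $g\in\p$.

We now show by induction on $r$ that $\mathfrak t$ preserves $F^r$. This is trivial for $r=0$. Assume that $\mathfrak t$ preserves $F^{r-1}$, and put
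$$Y_r=\{z\in R_d\,:\,zV\subset F^{r-1},\ zF^r=0\}\subset Y.$$
Then $\mathfrak tY_r\subset Y_r$. Let $z\in Y_r$, and write $z=\partial g$ with $g\in\mathfrak t$. For all $h\in\mathfrak t$ and $\xi\in N_M$, formula (\ref{leib}) gives
$$(\xi,(\partial h)g)=-(\xi,hz)=0.$$
As $\partial h$ runs through all of $Y$, we get $g\in\p$ from $(*)$. Consequently $g\,\partial h\in Y$, and a second use of (\ref{leib}) gives
$$(h\xi,z)=(\xi,(\partial g)h)=-(\xi,g\,\partial h)=0.$$
This holds for all $z\in Y_r$, so $h\xi F^{r-1}\subset F^r$.

Fix $h\in\mathfrak t$. We have shown that $\xi F^{r-1}\subset F_h^r$ for all $\xi\in N_M$, and $F_h^{r-1}=F^{r-1}$ by induction. The second part of Lemma \ref{shrink}, with $F'=F_h$ and $H=F$, gives an $x$-stable flag $K\subset F$ with $K^r=F_h^r$ and $N_M\subset Y(K,F)^\perp\subset Y(K)^\perp$. So $K$ is adapted, and $K=F$ by minimality. Hence $h$ preserves $F^r$. \eop

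\begin{lemma}\label{bir}
Let $\bx=(x,F)$ be of type $\bd$, with $F$ adapted to $M$ and $T(\bx,\bx)=0$. Then $\End(M)\subset\p(F)$, and $\bd$ satisfies condition 3 of Theorem \ref{orbit}.
\end{lemma}

\pf We have $\partial^{-1}(Y(F))=\p(F)$. This gives $\End(M)\subset\p(F)$ and $\partial\p(F)=Y(F)$. By the second property, the $P(F)$-orbit of $x$ is dense in $Y(F)$. So the $G_d$-orbit $\Omega$ of $\bx$ is dense in $X_\bd$, and $\E_\bd=\overline{\Orb_M}$. By the first property, $\Omega\to\Orb_M$ is bijective. Its differential is injective by (\ref{diff}), so it is an isomorphism. All other orbits in $X_\bd$ have smaller dimension, and therefore cannot map onto $\Orb_M$. \eop

{\bf Proof of Theorem \ref{orbit}: } Assume condition 1, and choose an $x$-stable flag $F$ of type $\bd$. The linear space $Y(F)$ passes through $x$ and lies in $\overline{\Orb_M}$, so it lies in the tangent space $\im\partial$. Thus $F$ is adapted, and condition 2 follows. Condition 2 implies condition 3 for the type of $F_M$ by Proposition \ref{rigid} and Lemma \ref{bir}. Clearly condition 3 implies condition 1.

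For the last assertion, decompose $M=\bigoplus_aM_a$ into indecomposables. Since $\End(M)$ preserves $F_M$, the filtered representation $(x,F_M)$ decomposes accordingly into summands $\bx_a=(x_a,F_a)$, of types $\bd_a$. The map $\partial$ respects the resulting block decompositions. So for each pair $a,b$ we have $Y(F_a,F_b)\subset\im\partial$ and $T(\bx_a,\bx_b)=0$. It follows that Lemma \ref{bir} applies to every direct sum of copies of the $\bx_a$. Keep one $M_a$ from each isomorphism class, and put $\bd(\bigoplus_aM_a^{\oplus m_a})=\sum_am_a\bd_a$. \eop

We now let the pattern vary. Say that $\overline{\Orb_M}$ has a monomial desingularization if condition 3 holds for some monomial. Let $A_M\subset\End_k(V)$ be the non-unital algebra generated by the maps $x_\alpha$ and $\xi_\alpha$, for all arrows $\alpha$ and all $\xi\in N_M$.

\begin{corollary}\label{crit}
Suppose $Q$ has no loops. Then $\overline{\Orb_M}$ has a monomial desingularization if and only if $A_M$ is nilpotent. If $Q$ has no oriented cycles, this holds if and only if, for some $r$, all composites
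$$f_1\circ\tau^-(f_2)\circ\ldots\circ\tau^{-(r-1)}(f_r):\ \tau^{-r}M\to M\qquad\mbox{with }f_s\in\Hom(\tau^-M,M)$$
vanish. Here $\tau^-$ is the inverse Auslander-Reiten translation.
\end{corollary}

\pf Let $F$ be an adapted flag of monomial type. As there are no loops, the arrows act by zero on each $F^{r-1}/F^r$. So $A_MF^{r-1}\subset F^r$, and $A_M$ is nilpotent. Conversely, if $A_M$ is nilpotent, refine the chain $V\supset A_MV\supset A_M^2V\supset\ldots$ until each subquotient lives at one vertex. The result is an adapted flag of monomial type.

Now suppose that $Q$ has no oriented cycles, and use the patterns $(I,\ldots,I)$. Long products of the $x_\alpha$ vanish, so $A_M$ is nilpotent if and only if $F_M^r=0$ for some $r$. Recall that $\tau^-$ is a right exact functor, and that there is a functorial isomorphism $\Ext^1(L,L')^*\simeq\Hom(\tau^-L',L)$ (see \cite{Ri} for its use in describing conormal vectors). Let $\xi\in N_M$ correspond to $f:\tau^-M\to M$, and let $A,B\subset M$ be subrepresentations. Then $\xi B\subset A$ if and only if $\xi$ vanishes on the image of $\Ext^1(M/A,B)$. This happens if and only if the composite $\tau^-B\to\tau^-M\stackrel{f}{\to}M\to M/A$ is zero. By induction and right exactness, $F_M^r$ is the sum of the images of the displayed composites. \eop

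{\bf Examples: }
\begin{enumerate}
\item For a Dynkin quiver, $\tau^{-r}=0$ for large $r$. Taking for $M$ the sum of all indecomposables, we obtain one sequence $\bi$ and an additive function $\ba$ which desingularize all orbit closures, as in \cite{Re1}. In addition, Theorem \ref{orbit} determines all sequences $\bi$ which can be used for a given orbit.
\item Let $Q$ be the wild quiver with five arrows pointing to a central vertex. Five vectors $v_1,\ldots,v_5\in k^2$ define a representation $M$. Its conormal vectors are the tuples of linear forms $\phi_s$ with $\phi_s(v_s)=0$ and $\sum_sv_s\phi_s=0$. For $(e_1,e_1,e_1,e_2,e_1+e_2)$, we find $\phi_4=\phi_5=0$ and $\phi_1+\phi_2+\phi_3=0$, and $F^2_M=0$ for the pattern $(I,I)$. So there is a monomial desingularization, although $M$ is indecomposable with $\dim\Ext^1(M,M)=2$. For $(e_1,e_1,e_2,e_2,e_1+e_2)$, the algebra $A_M$ contains the two off-diagonal matrix units of $\End_k(k^2)$. This orbit closure is therefore not the image of any monomial map.
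\end{enumerate}

\section{Desingularization of arbitrary images}

We now drop the assumption that there is a dense orbit. Let $\E\subset R_d$ be the image of one of the maps $\pi_\bd$, and let $c$ be its codimension.

\begin{theorem}\label{main}
For any finite quiver and any pattern, there is a smallest type $\bd$ with $\E_\bd=\E$. For this type, $\pi_\bd$ is a desingularization of $\E$.

In particular, let $(\bi,\ba)$ be any monomial, and let $\mathbf b$ be the lexicographically largest sequence with $\E_{\bi,\mathbf b}=\E_{\bi,\ba}$. Then $\pi_{\bi,\mathbf b}$ is a desingularization of $\E_{\bi,\ba}$.
\end{theorem}

The proof replaces the space $N_M$ of the previous section by the spaces $N(\bx,\by)$, where $\by$ runs through the filtered representations of the types $m\bd$ for all $m\geq1$.

We begin with generic smoothness, which is automatic in characteristic zero. In general we deduce it from a bound of the kind known for nilpotent varieties (\cite{Lu1}, section 12, and \cite{Bo} for quivers with loops), which we prove in the form needed here. For the related transversality of Schubert cells in arbitrary characteristic, see \cite{TF}.

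\begin{lemma}\label{smooth}
There is a smooth dense open subset $U\subset\E$ with the following properties.
\begin{enumerate}
\item If $\E_\bd=\E$, then $\pi_\bd$ is smooth over $U$, and $n(\bx,\bx)=c$ for all $\bx\in\pi_\bd^{-1}(U)$.
\item If $\E_\be$ meets $U$, then $\E\subset\E_\be$.
\end{enumerate}
\end{lemma}

\pf Let $\Lambda\subset R_d\times R_d^*$ be the set of pairs $(x,\xi)$ such that $\xi\in N(\bx,\bx)$ for some $\bx=(x,F)$ of any type. It is closed, since flag varieties are projective. We claim that $\dim\Lambda\leq\dim R_d$.

For a flag $F$, consider the map
$$\mu:Y(F)\times Y(F)^\perp\to(\g/\p(F))^*,\qquad\mu(x,\xi)(h)=(\xi,hx-xh).$$
Let $S_F$ be the set of points of $\mu^{-1}(0)$ at which $d\mu$ is surjective. It is $P(F)$-stable and has dimension at most $\dim R_d-\dim\g/\p(F)$. So $\dim G_dS_F\leq\dim R_d$. There are finitely many types, so it suffices to show that the sets $S_F$ cover $\Lambda$.

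Let $(x,\xi)\in\Lambda$. The flags $F$ with $x\in Y(F)$ and $\xi\in Y(F)^\perp$ are closed under intersection; let $F$ be the smallest. Then $\mu(x,\xi)=0$. Suppose $h\in\g$ annihilates the image of $d\mu$ at $(x,\xi)$. This means that $\partial h\in Y(F)$ and $h\xi-\xi h\in Y(F)^\perp$. For $v\in F_h^{r-1}$, we get $h\xi v\in\xi hv+F^r\subset F^r$. Thus the $x$-stable flag $F_h$ satisfies $\xi\in Y(F_h)^\perp$. By minimality $F_h=F$, so $h\in\p(F)$. Hence $(x,\xi)\in S_F$, and the claim is proved.

By the claim, the fibres $\Lambda_x$ have dimension at most $c$ for $x$ in a smooth dense open subset $U\subset\E$. Suppose $\E_\bd=\E$ and $\bx=(x,F)\in\pi_\bd^{-1}(U)$. By (\ref{diff}),
$$(T_x\E)^\perp\subset N(\bx,\bx)\subset\Lambda_x.$$
The left hand space has dimension $c$, so the first inclusion is an equality. This proves the first property. For the second, remove from $U$ the finitely many $\E_\be$ which do not contain $\E$. \eop

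We fix $U$ from now on. Let $\E_\bd=\E$ and $\bx=(x,F)\in\pi_\bd^{-1}(U)$. Since $n(\bx,\bx^{\oplus m})=mc$, semicontinuity gives
\begin{equation}\label{upper}
n(\bx,\by)\leq mc\quad\mbox{for general $\by$ of type }m\bd.
\end{equation}

\begin{definition}
An $x$-stable flag $K\subset F$ is called large if $n((x,K),\by)\geq mc$ for all $m\geq1$ and all filtered representations $\by$ of type $m\bd$.
\end{definition}

By semicontinuity, it suffices to check this for general $\by$. The use of kernels and of multiples of a type in the next lemma is modelled on the work of A. Schofield (\cite{Sc}) and W. Crawley-Boevey (\cite{CB}) on general representations.

\begin{lemma}\label{large}
Let $K$ be minimal among the large flags in $F$, and let $\be$ be its type. Then $\chi(\be,\bd)=-c$.
\end{lemma}

\pf Put $\bu=(x,K)$. By (\ref{perp}), we have $N(\bu,\by)\subset N(\bx,\by)$ for all $\by$. So $n(\bu,\bx)=c$, and $n(\bu,\by)=mc$ for general $\by$ of type $m\bd$ by (\ref{upper}). By (\ref{euler}), it suffices to show that $T(\bu,\bx)=0$.

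Let $h\in\g$ represent an element of $T(\bu,\bx)$. Let $\by=(y,H)$ be general of type $m\bd$, and let $z\in Y(F,H)$. Then
$$\mathbf w=\left(\begin{pmatrix}y&z\\0&x\end{pmatrix},\ H\oplus F\right)$$
is a filtered representation of type $(m+1)\bd$. The snake lemma gives an exact sequence
$$T(\bu,\bx)\to C(\bu,\by)\to C(\bu,\mathbf w)\to C(\bu,\bx)\to0,$$
in which the first map sends the class of $h$ to the class of $-zh$. The spaces $C(\bu,\by)$ and $C(\bu,\bx)$ have dimensions $mc$ and $c$. Since $K$ is large, $C(\bu,\mathbf w)$ has dimension at least $(m+1)c$. So the first map is zero.

It follows that $(h\xi,z)=(\xi,zh)=0$ for all $\xi\in N(\bu,\by)$ and all $z\in Y(F,H)$. By (\ref{perp}), this gives
$$\xi H^{r-1}\subset K^r\cap h^{-1}(F^r)=K_h^r\quad\mbox{for all }r.$$
Thus $N((x,K_h),\by)=N(\bu,\by)$. This holds for all $m$ and general $\by$, so $K_h$ is large. By minimality $K_h=K$, and $h\in\p(K,F)$. \eop

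\begin{lemma}\label{same}
Let $K\subset F$ be an $x$-stable flag of type $\be$ with $\chi(\be,\bd)=-c$. Then $\E_\be=\E$.
\end{lemma}

\pf Since $x\in U\cap\E_\be$, we have $\E\subset\E_\be$. For the converse, let $\Phi$ be the variety of flags $H$ of type $\bd$ in $V$ which contain $K$. Choosing the subspaces $H^r/K^r\subset H^{r-1}/K^r$ one after another exhibits $\Phi$ as a tower of Grassmann bundles. So it is projective and irreducible, of dimension $\sum_r\sum_i(d^r_i-e^r_i)(d^{r-1}_i-d^r_i)$.

Let $D_r\subset Y(K)\times\Phi$ be the closed set of pairs $(y,H)$ such that $y$ preserves $H^0,\ldots,H^r$. Then $D_r$ is the zero set in $D_{r-1}$ of a section of the vector bundle with fibres $R(H^r/K^r,H^{r-1}/H^r)$. Hence every irreducible component of $D_\nu$ has dimension at least
$$\dim Y(K)+\sum_r\langle d^r-e^r,d^{r-1}-d^r\rangle=\dim Y(K)+\chi(\bd,\bd)+c.$$
The fibre of the projective map $D_\nu\to Y(K)$ over $x$ contains $F$. It is contained in $\pi_\bd^{-1}(x)$, which has dimension $\chi(\bd,\bd)+c$ because $x\in U$. By the theorem on the dimension of fibres, a component of $D_\nu$ through $(x,F)$ maps onto $Y(K)$. So $Y(K)\subset\E$, and $\E_\be\subset\E$. \eop

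Call $\bd$ minimal if it is minimal among the types with image $\E$. The two lemmas give:

\begin{corollary}\label{nolarge}
If $\bd$ is minimal and $(x,F)\in\pi_\bd^{-1}(U)$, then no flag properly contained in $F$ is large.
\end{corollary}

It remains to produce a smaller large flag from two different flags in one representation. Let $\bd,\bd'$ be types with image $\E$, and put
$$Z=\pi_\bd^{-1}(U)\times_U\pi_{\bd'}^{-1}(U).$$
By Lemma \ref{smooth}, both projections of $Z$ are smooth, and $Z$ is smooth of pure dimension $\dim X_\bd+\dim X_{\bd'}-\dim R_d+c$. Call a point $(x,F,F')\in Z$ {\em regular} if the $G_d$-orbit of the pair of flags is constant in a neighbourhood of the point. By the Bruhat decomposition there are finitely many such orbits, so the regular points are dense in $Z$. We write $mF$ for the flag $F^{\oplus m}$ in $V^{\oplus m}$.

\begin{lemma}\label{pairs}
Let $(x,F,F')\in Z$ be regular, let $m\geq1$, and put $Y_m=Y(mF)\cap Y(mF')$.
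\begin{enumerate}
\item The $P(mF)$-saturation of $Y_m$ is dense in $Y(mF)$.
\item For all $y\in Y_m$, the space $N((x,F),(y,mF))\cap N((x,F'),(y,mF'))$ has dimension at least $mc$.
\end{enumerate}
\end{lemma}

\pf Write $P,\p,Y$ and $P',\p',Y'$ for the objects attached to $F$ and $F'$. The group $P\cap P'$ is open in $\p\cap\p'$, so the orbit map of the pair $(F,F')$ is separable. By regularity, $Z$ coincides near our point with $G_d\times^{P\cap P'}(Y\cap Y')$.

The projection from $Z$ to $X_\bd=G_d\times^PY$ is smooth. On tangent spaces, this says that
$$Y=(Y\cap Y')+\{hx-xh\,:\,h\in\p\}.$$
Tensoring with the space of $m\times m$-matrices shows that the action map $P(mF)\times Y_m\to Y(mF)$ has surjective differential at $(1,x^{\oplus m})$. This proves the first part.

The same local description gives
\begin{align*}
\dim Z&=\codim(\p\cap\p')+\dim(Y\cap Y')\\
&=\dim X_\bd+\dim X_{\bd'}-\dim R_d+\codim(Y+Y')-\codim(\p+\p'),
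\end{align*}
where the codimensions are taken in $\g$ and $R_d$. Hence
$$\codim(Y+Y')-\codim(\p+\p')=c.$$
The intersection in the second part is dual to the cokernel of the map
$$\frac{\g(V,V^{\oplus m})}{\p(F,mF)+\p(F',mF')}\longrightarrow\frac{R(V,V^{\oplus m})}{Y(F,mF)+Y(F',mF')}$$
induced by $\partial$. The source consists of $m$ copies of $\g/(\p+\p')$, and the target of $m$ copies of $R_d/(Y+Y')$. So the cokernel has dimension at least $mc$. \eop

{\bf Proof of Theorem \ref{main}: } Let $\bd$ and $\bd'$ be minimal, possibly equal, and let $(x,F,F')\in Z$ be regular. We claim that $F=F'$.

Otherwise, let $r$ be the first index with $F^r\neq F'^{\,r}$. Exchanging the roles of $\bd$ and $\bd'$ if necessary, we may assume that $F^r\not\subset F'^{\,r}$. The second part of Lemma \ref{shrink} gives an $x$-stable flag $K$ properly contained in $F$. We show that $K$ is large.

Let $m\geq1$. The elements $y\in Y_m$ with $n((x,F),(y,mF))\leq mc$ form an open subset, which contains $x^{\oplus m}$. For such $y$, the second part of Lemma \ref{pairs} shows that $N((x,F),(y,mF))$ has dimension $mc$ and is contained in $N((x,F'),(y,mF'))$. So each of its elements $\xi$ satisfies
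$$\xi\,(mF)^{r-1}=\xi\,(mF')^{r-1}\subset F'^{\,r}.$$
By Lemma \ref{shrink}, $\xi$ belongs to $N((x,K),(y,mF))$. Thus
$$n((x,K),(y,mF))\geq mc$$
on a dense subset of $Y_m$. This inequality defines a closed $P(mF)$-stable subset of $Y(mF)$. By the first part of Lemma \ref{pairs}, it holds on all of $Y(mF)$. So $K$ is large, contradicting Corollary \ref{nolarge}. The claim is proved.

The claim gives $\bd=\bd'$. So the finite set of types with image $\E$ has only one minimal element, which is therefore its smallest element. Since the regular points are dense, the claim also shows that $Z$ is the diagonal. Thus $\pi_\bd^{-1}(U)\to U$ is bijective. It is smooth by Lemma \ref{smooth}, hence an isomorphism.

For a monomial pattern we have $d^r=d-(a_1i_1+\ldots+a_ri_r)$, so the smallest type has the lexicographically largest exponents. \eop

{\bf Remarks: }
\begin{enumerate}
\item For the pattern $(I,I)$, the theorem says the following. Given dimension vectors $e\leq d$, the variety of representations in $R_d$ which have a subrepresentation of dimension vector $e$ is desingularized by the universal quiver Grassmannian for some dimension vector $e'\leq e$.
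\item If $\E=\overline{\Orb_M}$, the smallest type is that of $F_M$. Indeed, we saw that the flags in $M$ of any type with image $\E$ are adapted.
\item The maps $\pi_\bd$ are defined over the prime field, and the formation of $F_M$ commutes with field extensions. So the desingularizations of Theorems \ref{orbit} and \ref{main} exist over an arbitrary ground field.
\end{enumerate}

{\bf Example: } Let $Q$ have three arrows from $1$ to $2$, and take $\bi=(2,1,2,1,2)$ and $\ba=(1,2,1,1,2)$. The image consists of the triples of maps $x_1,x_2,x_3:k^3\to k^4$ with values in a common hyperplane. The general fibre of $\pi_{\bi,\ba}$ is the smooth plane cubic $x_1v\wedge x_2v\wedge x_3v=0$. The theorem replaces $\ba$ by $\mathbf b=(1,3,3,0,0)$.

\section{Relation to canonical bases}

In this section, $k=\mathbf C$ and $Q$ has no loops. Let $\mathcal B$ be the set of simple perverse sheaves which occur, up to shift, as summands of the complexes $(\pi_{\bi,\ba})_*\mathbf C$. By \cite{Lu1} and \cite{Lu2}, $\mathcal B$ is the canonical basis of the positive part of the quantized enveloping algebra attached to $Q$. The monomial $E^{(\bi,\ba)}=E_{i_1}^{(a_1)}\cdots E_{i_\nu}^{(a_\nu)}$ is the class of $(\pi_{\bi,\ba})_*\mathbf C[\dim X_{\bi,\ba}]$. The next statement extends the triangularity result of (\cite{Re1}, section 5).

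\begin{corollary}\label{tri}
For every monomial $(\bi,\ba)$, with $\mathbf b$ as in Theorem \ref{main}, we have
$$E^{(\bi,\mathbf b)}=[{\rm IC}(\E_{\bi,\ba})]+\sum_Bp_B[B],\qquad p_B\in\mathbf N[v,v^{-1}],$$
where $B$ runs through the elements of $\mathcal B$ with support properly contained in $\E_{\bi,\ba}$.
\end{corollary}

\pf By the decomposition theorem, the direct image under $\pi_{\bi,\mathbf b}$ is a sum of shifted simple perverse sheaves. By Theorem \ref{main}, it is the constant perverse sheaf on a dense open subset of $\E_{\bi,\ba}$. \eop

The canonical basis also detects the orbit closures found in section 3.

\begin{theorem}\label{can}
The orbit closure $\overline{\Orb_M}$ has a monomial desingularization if and only if ${\rm IC}(\overline{\Orb_{M^{\oplus m}}})$ belongs to $\mathcal B$ for all $m\geq1$.
\end{theorem}

\pf If there is a monomial desingularization for $M$, then there is one for each $M^{\oplus m}$ by Theorem \ref{orbit}, and Corollary \ref{tri} applies.

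For the converse, we use Lusztig's estimate of singular supports (\cite{Lu1}, section 13). The singular support of $(\pi_{\bi,\ba})_*\mathbf C$ consists of covectors which annihilate the image of $d\pi_{\bi,\ba}$ at some point of the fibre (\cite{KS}, Proposition 5.4.4). By (\ref{diff}) and the absence of loops, the components of such a pair $(y,\Xi)$ strictly lower a flag. So every non-empty product of these components is nilpotent. The singular support of ${\rm IC}(\overline{\Orb_{M^{\oplus m}}})$ contains the conormal bundle of the orbit. The hypothesis therefore gives this nilpotency for $y=x\otimes1$ and every $\Xi$ in $N_{M^{\oplus m}}=N_M\otimes\End(\mathbf C^m)$.

Let $w$ be a non-empty product of generators of $A_M$. If it only involves the $x_\alpha$, it is nilpotent by the case $m=1$. Otherwise, let $\xi^{(1)},\ldots,\xi^{(m)}$ be the conormal vectors whose components occur in $w$, read from the right and with repetitions. Put
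$$\Xi=\sum_{s\in\mathbf Z/m}\xi^{(s)}\otimes e_{s+1,s},$$
where the $e_{s+1,s}$ are matrix units. The corresponding product of components of $x\otimes1$ and $\Xi$ preserves the first copy of $V$ and acts on it as $w$. Hence $w$ is nilpotent.

By Levitzki's theorem, a multiplicative semigroup of nilpotent matrices is simultaneously strictly triangularizable. So $A_M$ is nilpotent, and Corollary \ref{crit} finishes the proof. \eop

{\bf Remark: } We do not know whether the case $m=1$ suffices in Theorem \ref{can}. More generally, we do not know whether the support of every element of $\mathcal B$ is of the form $\E_{\bi,\ba}$. If it is, Theorem \ref{main} desingularizes all these supports.

\begin{thebibliography}{DDX}
\bibitem[Bo]{Bo} T. Bozec, Quivers with loops and generalized crystals, Compos. Math. 152 (2016).
\bibitem[CB]{CB} W. Crawley-Boevey, On homomorphisms from a fixed representation to a general representation of a quiver, Trans. Amer. Math. Soc. 348 (1996).
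\bibitem[CBS]{CBS} W. Crawley-Boevey, J. Sauter, On quiver Grassmannians and orbit closures for representation-finite algebras, arXiv:1509.03460.
\bibitem[DDX]{DDX} B. Deng, J. Du, J. Xiao, Generic extensions and canonical bases for cyclic quivers, Canad. J. Math. 59 (2007).
\bibitem[Fe]{Fe} J. Fei, Flag varieties of general quiver representations: characteristic classes and semi-invariants, arXiv:2607.12458.
\bibitem[He]{He} L. Hennecart, Microlocal characterization of Lusztig sheaves for affine quivers and $g$-loops quivers, arXiv:2006.12780.
\bibitem[KS]{KS} M. Kashiwara, P. Schapira, Sheaves on manifolds, Springer, 1990.
\bibitem[LXZ]{LXZ} Z. Lin, J. Xiao, G. Zhang, Representations of tame quivers and affine canonical bases, arXiv:0706.1444.
\bibitem[LW]{LW} A. C. L\H{o}rincz, J. Weyman, Free resolutions of orbit closures of Dynkin quivers, arXiv:1801.00193.
\bibitem[Lu1]{Lu1} G. Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras, J. Amer. Math. Soc. 4 (1991).
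\bibitem[Lu2]{Lu2} G. Lusztig, Introduction to quantum groups, Birkh\"auser, 1993.
\bibitem[Re1]{Re1} M. Reineke, Quivers, desingularizations and canonical bases, arXiv:math/0104284.
\bibitem[Re2]{Re2} M. Reineke, The monoid of families of quiver representations, arXiv:math/0105121.
\bibitem[Ri]{Ri} C. M. Ringel, The preprojective algebra of a quiver, in: Algebras and modules II, CMS Conf. Proc. 24 (1998).
\bibitem[Sc]{Sc} A. Schofield, General representations of quivers, Proc. London Math. Soc. 65 (1992).
\bibitem[TF]{TF} The weight of three flags, preprint, arXiv:2612.45309.
\bibitem[Wo]{Wo} S. Wolf, A geometric version of BGP reflection functors, arXiv:0908.4244.
\bibitem[Zw]{Zw} G. Zwara, Unibranch orbit closures in module varieties, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\end{thebibliography}

\end{document}
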